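\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ty}[1]{[\textup{#1}]}

\title{Two-sided Walker para-K\"ahler spaces:\\
an elementary derivation of the general metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}.\\
Complex and neutral 4-dimensional spaces with three nonexpanding congruences of null strings, one self-dual and two anti-self-dual, are studied. Their general metric was found by Chudecki within the hyperheavenly formalism. A short proof of his theorem is given, based only on the Frobenius theorem and the Poincar\'e lemma. In a chart adapted to all three congruences the metric has three independent components, and two quadratures bring it to the canonical form. The converse statement and the Einstein metrics of this class are also derived.

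\section{Introduction}

\subsection{Background}

A 4-dimensional space is called a \textsl{Walker space} if it carries a parallel distribution of totally null planes \cite{Walker}. The leaves of such a distribution form a \textsl{nonexpanding congruence of null strings}, which is either self-dual (SD) or anti-self-dual (ASD). Two such congruences of opposite duality make the space \textsl{two-sided Walker} \cite{CP,LM}, and two of equal duality make it \textsl{para-K\"ahler} \cite{AMT,BMN}. These structures also arise in the study of holonomy in neutral signature \cite{BBI,GT}.

The main theorem of Chudecki's paper \cite[Theorem 3.6]{C1} describes the spaces which have both properties. It states that one SD and two ASD nonexpanding congruences force the metric to be locally
\begin{equation}
\label{metric}
\frac12\,ds^2=dq\,dy-dp\,dx+\cA(q,p,x)\,dp^2+\cB(q,p,y)\,dq^2 .
\end{equation}
The Einstein metrics of this form, together with those found in \cite{C2}, enter the classification of algebraically degenerate para-K\"ahler Einstein spaces.

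The proof in \cite{C1} adds the congruences one at a time. It starts from the canonical metric of a weak nonexpanding hyperheavenly space \cite{CP}, which is the complex version of Walker's canonical form. It uses the spinorial connection of that metric, the transformation laws under the gauge group and a pair of nonlinear null string equations for each ASD congruence. The form (\ref{metric}) is reached through three intermediate normal forms \cite[Theorems 3.2, 3.3 and 3.5]{C1} and a final gauge fixing. Law and Matsushita \cite[Proposition 2.5]{LM} derived the first two of these intermediate forms, also from Walker coordinates and their spin coefficients. We are not aware of another proof of the whole theorem.

\subsection{Summary of main results}

Our first aim is to prove Chudecki's theorem directly, in both the holomorphic and the real smooth case (Theorem \ref{main}). We adapt a single chart to all three congruences. Seven of the ten components of the metric then vanish for algebraic reasons. The other three satisfy four linear equations with constant coefficients, and these are exactly the conditions for the coordinates $x$ and $y$ to exist. Walker's theorem is not used, no connection coefficients have to be calculated, and no gauge has to be fixed.

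The ingredients have known sources. Coordinates adapted to two complementary null foliations are the usual first step in the construction of a para-K\"ahler potential, see \cite{AMT} and \cite[Proposition 2.15]{BMN}. A first integral of the sum of an SD and an ASD distribution serves as a coordinate in \cite[Construction 2.4]{LM}. Our change of variables is modelled on Pleba\'nski's passage from the first to the second heavenly form \cite{Plebanski}. Our contribution is the observation that, with three congruences, these devices fit into one chart and give the theorem at once.

The second aim is to recover the statements which accompany the theorem in \cite{C1}. These are the converse, the Petrov-Penrose types and the Einstein metrics \cite[Theorems 4.1 and 4.2]{C1}. All of them follow from one formula for the connection.

Section \ref{prelim} recalls the basic notions. The entire proof of the main theorem is in Section \ref{sec-main}. The converse is proved in Section \ref{sec-converse}, and Einstein spaces are treated in Section \ref{sec-einstein}.

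\subsection{Some basic abbreviations}

By a \textsl{complex (neutral) space} $(\cM,ds^2)$ we mean a connected complex 4-manifold with a holomorphic metric (a connected real 4-manifold with a smooth metric of signature $(++--)$). Functions and distributions are holomorphic (real smooth). All statements are local, and charts are taken to be small polydiscs (boxes).

We write $g=ds^2$, and $\nabla$ is the Levi-Civita connection. Coordinate subscripts denote partial derivatives. Our conventions for products are $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and, for 1-forms, $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

As in \cite{C1}, a symbol such as $\ty{deg}^n\otimes\ty{D}^{nn}$ lists the types of the SD and the ASD Weyl spinor, in this order. Here ``deg'' stands for any algebraically degenerate type. Each superscript $n$ on a nonzero type records one nonexpanding congruence of that duality. The symbol $\ty{O}^n$ means that the Weyl spinor in question and the scalar curvature both vanish. In neutral spaces the congruences are real, and we omit the subscripts which distinguish the real forms of a type.

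\section{Preliminaries}
\label{prelim}

\subsection{Totally null planes}

Each tangent space is a product $S\otimes\dot S$ of two 2-dimensional spinor spaces. The SD totally null planes are the subspaces $m\otimes\dot S$, and the ASD ones are the subspaces $S\otimes\dot m$, where $m$ and $\dot m$ are nonzero spinors. Hence, if $\cD$ is an SD plane and $\cE\ne\cF$ are ASD planes, then
\begin{equation}
\label{incidence}
\cE\cap\cF=0,\qquad \dim(\cD+\cE)=\dim(\cD+\cF)=3 .
\end{equation}

\subsection{Nonexpanding congruences of null strings}

A distribution is \textsl{parallel} if its sections are preserved by $\nabla_X$ for every vector field $X$. Since $[X,Y]=\nabla_XY-\nabla_YX$, a parallel distribution is integrable. A sum of parallel distributions is parallel. Two parallel distributions which differ at one point differ at every point.

A nonexpanding congruence of null strings is the foliation defined by a parallel distribution of totally null planes. Thus every space of the type $\ty{deg}^n\otimes\ty{D}^{nn}$ has, by definition, the following property:
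\begin{itemize}
\item[(P)] there are three parallel distributions of totally null planes, $\cD$, $\cE$ and $\cF$, where $\cD$ is SD and $\cE\neq\cF$ are ASD.
\end{itemize}

\section{Two-sided Walker para-K\"ahler spaces}

\subsection{Spaces of the types $\ty{deg}^n\otimes\ty{D}^{nn}$}
\label{sec-main}

\begin{theorem}[Chudecki \cite{C1}]
\label{main}
Suppose that a complex (neutral) space has the property \textup{(P)}; in particular, it may be any space of the type $\ty{deg}^n\otimes\ty{D}^{nn}$. Then around every point there are coordinates $(q,p,x,y)$ in which the metric is \textup{(\ref{metric})}, with holomorphic (real smooth) functions $\cA(q,p,x)$ and $\cB(q,p,y)$.
\end{theorem}

\begin{proof}
\textsl{Step 1. The chart.} The distributions $\cD+\cE$ and $\cD+\cF$ are parallel and of rank 3. By the Frobenius theorem they are $\ker dq$ and $\ker dp$ for some functions $q$ and $p$. Complete $q$ to a pair $(q,v)$ of independent first integrals of $\cE$, and $p$ to a pair $(p,u)$ of independent first integrals of $\cF$. Since $\cE\cap\cF=0$, the functions $(q,p,u,v)$ form a chart, and
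\[
\cE=\langle\partial_p,\partial_u\rangle,\qquad
\cF=\langle\partial_q,\partial_v\rangle,\qquad
\cD=\langle\partial_u,\partial_v\rangle .
\]
These three planes are totally null and the metric is nondegenerate, so
\begin{equation}
\label{abc}
\frac12\,ds^2=a\,dq\,du+b\,dp\,dv+c\,dq\,dp,\qquad ab\ne0 .
\end{equation}

\textsl{Step 2. The equations.} Let $X\in\{\partial_p,\partial_u\}$ and $Y\in\{\partial_q,\partial_v\}$. The field $\nabla_XY=\nabla_YX$ lies in both $\cE$ and $\cF$, so it vanishes. Therefore
\[
\partial_p\,g(\partial_u,Y)=g(\nabla_{\partial_p}\partial_u,Y)
=g(\nabla_{\partial_u}\partial_p,Y)=\partial_u\,g(\partial_p,Y),
\]
and in the same way $\partial_q\,g(\partial_v,X)=\partial_v\,g(\partial_q,X)$. By (\ref{abc}), these four equations read
\begin{equation}
\label{linear}
a_p=c_u,\qquad b_u=0,\qquad b_q=c_v,\qquad a_v=0 .
\end{equation}

\textsl{Step 3. The quadratures.} Since $c_{uv}=a_{pv}=0$, we can write $c=f(q,p,u)+h(q,p,v)$. Then (\ref{linear}) says that $a=a(q,p,u)$ with $a_p=f_u$, and $b=b(q,p,v)$ with $b_q=h_v$. The Poincar\'e lemma, with $q$ and with $p$ as a parameter respectively, gives functions $y(q,p,u)$ and $x(q,p,v)$ such that
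\[
y_u=a,\quad y_p=f,\qquad\quad x_v=-b,\quad x_q=-h .
\]
Consequently
\begin{align*}
\frac12\,ds^2&=dq\,(a\,du+f\,dp)+dp\,(b\,dv+h\,dq)\\
&=dq\,(dy-y_q\,dq)-dp\,(dx-x_p\,dp).
\end{align*}
Because $y_u\neq0$ and $x_v\ne0$, we can solve for $u=u(q,p,y)$ and $v=v(q,p,x)$. Thus $(q,p,x,y)$ is a chart. In this chart $\cA:=x_p(q,p,v)$ depends only on $(q,p,x)$, and $\cB:=-y_q(q,p,u)$ depends only on $(q,p,y)$. This is (\ref{metric}).
\end{proof}

\textbf{Remark}. Eqs. (\ref{linear}) say that the para-K\"ahler 2-form is closed. Choose $F(q,p,u)$ and $G(q,p,v)$ with $F_q=y$ and $G_p=-x$. Then $V=F+G$ is a para-K\"ahler potential. So the SD congruence amounts to the equation $V_{uv}=0$, and the two functions $\cB=-F_{qq}$ and $\cA=-G_{pp}$ come from the two summands of its general solution.

\subsection{The converse, connection and curvature}
\label{sec-converse}

We now check that the functions $\cA$ and $\cB$ are arbitrary.

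\begin{theorem}
\label{converse}
For any $\cA(q,p,x)$ and $\cB(q,p,y)$ the metric \textup{(\ref{metric})}, suitably oriented, has the property \textup{(P)}. Its type is $\ty{deg}^n\otimes\ty{D}^{nn}$ where $\cA_{xx}+\cB_{yy}\ne0$. At the remaining points the ASD Weyl spinor and the scalar curvature vanish.
\end{theorem}

\begin{proof}
We have $\frac12ds^2=e^1e^2+e^3e^4$, where
\[
e^1=dq,\qquad e^2=dy+\cB\,dq,\qquad e^3=dp,\qquad e^4=-dx+\cA\,dp .
\]
Put $\alpha=\cB_y\,dq$, $\beta=-\cA_x\,dp$ and $\gamma=\cA_q\,dp-\cB_p\,dq$. The formulas
\begin{equation}
\label{connection}
\begin{aligned}
\nabla e^1&=\alpha\otimes e^1, &\qquad \nabla e^2&=-\alpha\otimes e^2+\gamma\otimes e^3,\\
\nabla e^3&=\beta\otimes e^3, & \nabla e^4&=-\beta\otimes e^4-\gamma\otimes e^1
\end{aligned}
\end{equation}
define a connection which preserves $e^1e^2+e^3e^4$. Replacing $\otimes$ by $\wedge$ on the right gives $de^1,\dots,de^4$, so it is the Levi-Civita connection. It follows that the totally null distributions
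\[
\cD=\{e^1=e^3=0\},\qquad \cE=\{e^1=e^4=0\},\qquad \cF=\{e^2=e^3=0\}
\]
are parallel. Choose the orientation in which $\cD$ is SD. The planes $\cE$ and $\cF$ meet $\cD$ in lines, so they are ASD. This proves (P).

Let $\Riem(X,Y,Z,W)=g([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,W)$, and put
\[
\sigma=e^1\wedge e^2=dq\wedge dy,\qquad
\tau=e^3\wedge e^4=dx\wedge dp,\qquad
\nu=e^1\wedge e^3=dq\wedge dp .
\]
Differentiation of (\ref{connection}) gives
\begin{align}
\Riem&=-d\alpha\otimes\sigma-d\beta\otimes\tau
+\bigl(d\gamma+(\alpha+\beta)\wedge\gamma\bigr)\otimes\nu \nonumber\\
&=\cB_{yy}\,\sigma^2+\cA_{xx}\,\tau^2+2\cB_{py}\,\sigma\nu+2\cA_{qx}\,\tau\nu+H\,\nu^2,
\label{riemann}
\end{align}
where $H:=\cA_{qq}+\cB_{pp}+\cA_q\cB_y-\cA_x\cB_p$. Contracting the first slot with the fourth, we obtain
\begin{equation}
\label{ricci}
\frac12\Ric=\cB_{yy}\,e^1e^2+\cA_{xx}\,e^3e^4+(\cB_{py}-\cA_{qx})\,e^1e^3 .
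\end{equation}
The scalar curvature is thus $2(\cA_{xx}+\cB_{yy})$. (The opposite sign convention is used in \cite{C1}.)

Let $(\partial_1,\dots,\partial_4)$ be the frame dual to $(e^1,\dots,e^4)$. The SD planes are spanned by the pairs $(X,Y)=(\partial_2+t\partial_3,\ \partial_4-t\partial_1)$, and the ASD planes by the pairs $(X,Y)=(\partial_2+t\partial_4,\ \partial_3-t\partial_1)$, where $t$ runs over the projective line. On a totally null plane only the Weyl tensor contributes to $\Riem(X,Y,X,Y)$. This expression is therefore, up to a constant factor, the quartic of the SD or ASD Weyl spinor, whose root multiplicities define the Petrov-Penrose type.

On the two families $(\sigma,\tau,\nu)$ takes the values $(t,t,t^2)$ and $(t,-t,0)$, respectively. By (\ref{riemann}) the quartics are
\begin{equation}
\label{quartics}
\begin{aligned}
\cP_{\rm SD}(t)&=(\cA_{xx}+\cB_{yy})\,t^2+2(\cA_{qx}+\cB_{py})\,t^3+H\,t^4,\\
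\cP_{\rm ASD}(t)&=(\cA_{xx}+\cB_{yy})\,t^2 .
\end{aligned}
\end{equation}
The first is divisible by $t^2$, so the SD Weyl spinor is degenerate. The second has the double roots $0$ and $\infty$ if $\cA_{xx}+\cB_{yy}\ne0$, and vanishes otherwise.
\end{proof}

\section{Para-K\"ahler Einstein spaces}
\label{sec-einstein}

The normalizations in this section are those of \cite[Section 4]{C1}. We include them to make the derivation of the Einstein metrics complete.

\subsection{General case}

By (\ref{ricci}), the equation $\Ric=\Lambda g$ is equivalent to $\cA_{xx}=\cB_{yy}=\Lambda$ and $\cA_{qx}=\cB_{py}$. So $\cA$ and $\cB$ are polynomials of degree at most two in $x$ and $y$, and their linear coefficients are the partial derivatives of one function. The Einstein spaces with the property (P) are therefore locally the metrics (\ref{metric}) with
\begin{equation}
\label{einstein}
\cA=\frac\Lambda2\,x^2+\Phi_p\,x+\Omega,\qquad
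\cB=\frac\Lambda2\,y^2+\Phi_q\,y+\Sigma,
\end{equation}
where $\Phi$, $\Omega$ and $\Sigma$ are any functions of $(q,p)$.

For any $\varphi(q,p)$, the substitution $x=x'+\varphi_p$, $y=y'+\varphi_q$ preserves the form (\ref{metric}), with
\begin{equation}
\label{shift}
\cA'=\cA(q,p,x'+\varphi_p)-\varphi_{pp},\qquad
\cB'=\cB(q,p,y'+\varphi_q)+\varphi_{qq} .
\end{equation}

\subsection{Types $\ty{II}^n\otimes\ty{D}^{nn}$ and $\ty{D}^{nn}\otimes\ty{D}^{nn}$}

\begin{theorem}
\label{lambda}
An Einstein space of the type $\ty{deg}^n\otimes\ty{D}^{nn}$ has $\Lambda\neq0$, and locally
\begin{equation}
\label{IID}
\frac12\,ds^2=dq\,dy-dp\,dx+\Bigl(\frac\Lambda2x^2+\Omega(q,p)\Bigr)dp^2
+\Bigl(\frac\Lambda2y^2+\Sigma(q,p)\Bigr)dq^2 .
\end{equation}
At each point the SD Weyl spinor is of the type $\ty{II}$ or $\ty{D}$. It is of the type $\ty{D}$ on the whole chart if and only if $\Omega_q\equiv\Sigma_p\equiv0$. In that case one can arrange $\Omega=\Sigma=0$, and the type is $\ty{D}^{nn}\otimes\ty{D}^{nn}$.
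\end{theorem}

\begin{proof}
We have $\cP_{\rm ASD}=2\Lambda t^2$, so $\Lambda\ne0$. The substitution (\ref{shift}) with $\varphi=-\Phi/\Lambda$ removes $\Phi$ from (\ref{einstein}). Then
\[
\cP_{\rm SD}=2\Lambda t^2+Ht^4,\qquad
H=\Omega_{qq}+\Sigma_{pp}+\Lambda(y\,\Omega_q-x\,\Sigma_p).
\]
The type is [II] where $H\neq0$ and [D] where $H=0$. Clearly $H\equiv0$ if and only if $\Omega=\Omega(p)$ and $\Sigma=\Sigma(q)$. In that case $\gamma=0$, so by (\ref{connection}) the SD distribution $\{e^2=e^4=0\}$ is parallel too.

To remove $\Sigma(q)$, choose $k(q)$ and $\mu(q)\ne0$ which solve $k_q+\frac\Lambda2k^2+\Sigma=0$ and $\mu_q+\Lambda k\mu=0$. With $dq'=\mu\,dq$ and $y=\mu y'+k$ we get
\[
dq\,dy+\Bigl(\frac\Lambda2y^2+\Sigma\Bigr)dq^2=dq'\,dy'+\frac\Lambda2\,y'^2\,dq'^2 .
\]
The same argument with $(p,-x)$ in place of $(q,y)$ removes $\Omega(p)$.
\end{proof}

\subsection{Types $\ty{III,N}^n\otimes\ty{O}^n$}

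\begin{theorem}
\label{heavenly}
An Einstein space of the type $\ty{III,N}^n\otimes\ty{O}^n$ has locally the metric
\begin{equation}
\label{IIIN}
\frac12\,ds^2=dq\,dy-dp\,dx+(\Phi_p\,x+\Omega)\,dp^2+\Phi_q\,y\,dq^2,
\end{equation}
where $\Phi$ and $\Omega$ are functions of $(q,p)$. The type $\ty{III}$ is characterized by $\Phi_{pq}\ne0$. For the type $\ty{N}$ one can arrange $\Phi=0$, and then $\Omega_{qq}\ne0$.
\end{theorem}

\begin{proof}
The curvature of the ASD spinor bundle $\dot S$ consists of the ASD Weyl spinor, the traceless Ricci tensor and the scalar curvature \cite[Section 4.9]{PR}. All three vanish here, so $\dot S$ has two independent parallel local sections. They define $\cE$ and $\cF$, and (P) holds. Hence the metric is given by (\ref{einstein}) with $\Lambda=0$.

The substitution (\ref{shift}) with $\varphi_{qq}+\Phi_q\varphi_q+\Sigma=0$ removes $\Sigma$ and gives (\ref{IIIN}). Now $\cP_{\rm SD}=4\Phi_{pq}t^3+Ht^4$, which is of the type [III] exactly where $\Phi_{pq}\neq0$.

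For the type [N] we have $\Phi_{pq}\equiv0$, so $\Phi=\Phi_1(q)+\Phi_2(p)$. The substitution
\[
dq'=e^{-\Phi_1}dq,\qquad y=e^{-\Phi_1}y',\qquad dp'=e^{\Phi_2}dp,\qquad x=e^{\Phi_2}x'
\]
brings the metric to the form (\ref{IIIN}) with $\Phi=0$. Then $\cP_{\rm SD}=\Omega_{qq}t^4$, so $\Omega_{qq}\neq0$.
\end{proof}

\section{Concluding remarks}

The canonical form (\ref{metric}) follows from the incidence relations (\ref{incidence}) and the linear equations (\ref{linear}). The proof makes no assumption on the curvature, so it applies also near points where the Petrov-Penrose type changes. Table \ref{summary} lists the metrics obtained above.

The method relies on all three congruences being nonexpanding. We have not treated the results of \cite{C1,C2} on expanding congruences, on symmetries, or on the further reduction of non-Einstein metrics.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
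\begin{tabular}{|c|c|c|c|}\hline
Type & Metric & Functions in the metric & Theorem in \cite{C1}\\ \hline\hline
$\ty{deg}^n\otimes\ty{D}^{nn}$ & (\ref{metric}) & $\cA(q,p,x)$, $\cB(q,p,y)$ & 3.6\\ \hline
\multicolumn{4}{|c|}{Einstein spaces}\\ \hline
$\ty{II}^n\otimes\ty{D}^{nn}$ & (\ref{IID}) & $\Omega(q,p)$, $\Sigma(q,p)$ & 4.1\\ \hline
$\ty{D}^{nn}\otimes\ty{D}^{nn}$ & (\ref{IID}) & none & 4.1\\ \hline
$\ty{III}^n\otimes\ty{O}^{n}$ & (\ref{IIIN}) & $\Phi(q,p)$, $\Omega(q,p)$ & 4.2\\ \hline
$\ty{N}^n\otimes\ty{O}^{n}$ & (\ref{IIIN}) & $\Omega(q,p)$ & 4.2\\ \hline
\end{tabular}
\caption{The metrics derived in this paper.}
\label{summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{AMT} D.~V. Alekseevsky, C. Medori and A. Tomassini,
\textsl{Homogeneous para-K\"ahler Einstein manifolds}, arXiv:0806.2272.

\bibitem{BBI} L. B\'erard Bergery and A. Ikemakhen,
\textsl{Sur l'holonomie des vari\'et\'es pseudo-riemanniennes de signature $(n,n)$},
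Bull. Soc. Math. France \textbf{125} (1997), 93--114.

\bibitem{BMN} G. Bor, O. Makhmali and P. Nurowski,
\textsl{Para-K\"ahler-Einstein 4-manifolds and non-integrable twistor distributions},
arXiv:2009.05975.

\bibitem{C1} A. Chudecki,
\textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: part I},
arXiv:2107.09093.

\bibitem{C2} A. Chudecki,
\textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: part II},
arXiv:2211.03207.

\bibitem{CP} A. Chudecki and M. Przanowski,
\textsl{From hyperheavenly spaces to Walker and Osserman spaces: I},
Class. Quantum Grav. \textbf{25} (2008), 145010.

\bibitem{GT} R. Ghanam and G. Thompson,
\textsl{The holonomy Lie algebras of neutral metrics in dimension four},
J. Math. Phys. \textbf{42} (2001), 2266--2284.

\bibitem{LM} P.~R. Law and Y. Matsushita,
\textsl{Real AlphaBeta-geometries}, arXiv:0808.2847.

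\bibitem{PR} R. Penrose and W. Rindler,
\textsl{Spinors and Space-Time}, Vol.~1, Cambridge University Press, 1984.

\bibitem{Plebanski} J.~F. Pleba\'nski,
\textsl{Some solutions of complex Einstein equations},
J. Math. Phys. \textbf{16} (1975), 2395--2402.

\bibitem{Walker} A.~G. Walker,
\textsl{Canonical form for a Riemannian space with a parallel field of null planes},
Quart. J. Math. Oxford (2) \textbf{1} (1950), 69--79.

\end{thebibliography}

\end{document}
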